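\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\renewcommand{\descriptionlabel}[1]{\hspace{\labelsep}\emph{#1:}}
\renewcommand{\iff}{\leftrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gnum}[1]{{\ulcorner #1 \urcorner}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\eac}{\mathsf{EA}+\mathrm{B}\Sigma_1}
\newcommand{\True}{\mathrm{True}}

\title{Extensional Independence by Rosser's Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In response to a question of Hamkins, Kurahashi and Visser construct, for each consistent c.e.~extension $U$ of Elementary Arithmetic, a $\Pi^0_1$-formula $\rho(x)$ such that, for $\phi$ consistent with $U$, the sentence $\rho(\gnum\phi)$ is independent of $U+\phi$ and depends, up to provable equivalence, only on the equivalence class of $\phi$. We prove their theorem in under a page, by applying Rosser's argument to a whole equivalence class at once.

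With the same method we obtain, for each $n\geq 1$, such a formula in $\Pi^0_n$ whose negation is $\Pi^0_n$-conservative. This strengthens their second existence theorem and answers their open question.
\end{abstract}

\maketitle

\section{Introduction}

Rosser's construction \cite{Ros} assigns an independent $\Pi^0_1$-sentence to each consistent theory $\PA+\phi$. It does so by comparing the sizes of proofs, and these sizes change when $\phi$ is replaced by an equivalent sentence. So there is no evident reason why equivalent inputs should give equivalent outputs. Can we arrange that they do?

The question has several readings. Let $U$ be a consistent computably enumerable (c.e.) extension of Elementary Arithmetic $\EA=\mathrm I\Delta_0+\mathsf{Exp}$. Given a formula $\rho(x)$, we abbreviate $\rho(\gnum\phi)$ to $\rho_\phi$ and consider the following properties.
\begin{description}
\item[Independence] Whenever $U+\phi$ is consistent, it does not decide $\rho_\phi$.
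\item[Extensionality] $U\vdash\phi\iff\psi$ implies $U\vdash\rho_\phi\iff\rho_\psi$.
\item[Consistent Extensionality] The same, for those $\phi$ that are consistent with $U$.
\item[Conditional Extensionality] $U\vdash\phi\iff\psi$ implies $U+\phi\vdash\rho_\phi\iff\rho_\psi$.
\end{description}
Each of the three forms of extensionality implies the next.

Shavrukov and Visser \cite{SV} combined Independence with Conditional Extensionality over $\PA$, using a $\Delta^0_2$-formula. Their subject was the uniform density of Lindenbaum algebras, which Andrews and Sorbi \cite{AS} later extended to all effectively inseparable lattices. Hamkins \cite[Question 28]{Ham} asked for a $\Pi^0_1$-formula with Independence and Extensionality. Visser \cite{Vis} showed by a short diagonal argument that no formula has both properties, and he raised the question of Consistent Extensionality. His preprint was superseded by the joint paper \cite{KV}, which settles that question.

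\begin{theorem}[Kurahashi and Visser {\cite[Theorem 4.1]{KV}}]\label{main}
Every consistent c.e.~extension $U$ of $\EA$ has a $\Pi^0_1$-formula $\rho(x)$ such that the following hold for each sentence $\phi$ consistent with $U$.
\begin{description}
\item[Independence] $U+\phi$ proves neither $\rho_\phi$ nor $\neg\,\rho_\phi$.
\item[Consistent Extensionality] $U\vdash\phi\iff\psi$ implies $\EA\vdash\rho_\phi\iff\rho_\psi$.
\end{description}
\end{theorem}

The proof in \cite{KV}, the only one we know of, follows the method of Guaspari and Solovay \cite{GS}. Using the formalised Recursion Theorem, it defines $\rho$ together with a sequence of equivalence relations and a new enumeration of the theorems of each $U+\phi$. The verification consists of five claims and takes place largely inside $\EA$.

In Section~\ref{rosser}, we prove Theorem~\ref{main} with one fixed point and one claim. We retain an idea of Kurahashi and Visser: $\rho_\phi$ should take account of proofs about $\rho_\gamma$ for every $\gamma$ that has so far been found equivalent to $\phi$. What we add is the observation that this can be written directly into Rosser's formula, with an approximation of provable equivalence that does not mention $\rho$. One minimal counterexample argument, carried out in the metatheory, then gives both properties.

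Kurahashi and Visser have a second positive result \cite[Theorem 5.14]{KV}, proved by means of slow provability. Over extensions of $\PA$, they make $\neg\,\rho_\phi$ a $\Pi^0_1$-conservative sentence, but obtain only Conditional Extensionality. They ask whether this can be done for $\Pi^0_n$ with $n\geq2$, and whether, for $n\geq1$, it can be done with Consistent Extensionality \cite[Open Question 2.3]{KV}. In Section~\ref{strong}, we answer both questions affirmatively, for all c.e.~extensions of $\EA$ (Theorem~\ref{conservative}). For this we replace Rosser's fixed point by one of the kind introduced by Guaspari \cite{Gua}.

\section{Proof predicates and approximate equivalence}\label{background}

This section lists the standard facts we need and defines the approximation.

We identify expressions with their codes and numbers with their numerals. The letters $\phi,\psi,\gamma,\delta$ range over sentences. A formula is \emph{elementary} if it is bounded in the language with exponentiation. Over $\EA$, such a formula has both a $\Sigma^0_1$-form and a $\Pi^0_1$-form. By Craig's trick, we may give $U$ an elementary axiom set, and we use the usual elementary proof predicate for that set. In particular, $\EA$ verifies that a proof $k$ has just one conclusion, all of whose subformulas are $\leq k$.

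We use two textbook facts (see \cite{HP,Bek}).
\begin{description}
\item[Completeness] $\EA$ proves every true elementary sentence.
\item[Fixed Points] For $n\geq1$ and each $\Pi^0_n$-formula $\theta(v,x)$, there is a $\Pi^0_n$-formula $\rho(x)$ with $\EA\vdash\rho(x)\iff\theta(\gnum{\rho},x)$.
\end{description}

For a number $k$, consider the undirected graph on the natural numbers that has an edge between $\gamma$ and $\delta$ whenever $\gamma\iff\delta$ has a $U$-proof $\leq k$. We write
\[
x\sim_k y \quad\text{iff}\quad \text{$x=y$ or a path in this graph connects $x$ to $y$.}
\]
The endpoints of edges are $\leq k$, so, by removing loops, we can shorten any path to one with at most $k$ edges. Hence $x\sim_k y$ is an elementary relation in $x$, $y$ and $k$.

\begin{lem}\label{sim}
The following statements are true and provable in $\EA$.
\begin{enumerate}[\upshape(a)]
\item Each $\sim_k$ is an equivalence relation, and it is contained in $\sim_l$ for $l\geq k$.
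\item If $m$ is a $U$-proof of $\phi\iff\psi$, then $\phi\sim_k\psi$ for all $k\geq m$.
\item If $\phi\sim_k y$, then $y$ is a sentence that is $U$-provably equivalent to $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Paths can be reversed and concatenated, and edges persist as $k$ grows. This gives (a) and (b). For (c), chain together the proofs belonging to the edges of a path. There are at most $k$ of them, each $\leq k$, so the result has an elementary bound.
\end{proof}

\section{Rosser's Argument gives a consistently extensional Formula}\label{rosser}

We can now give the proof of the theorem of Kurahashi and Visser.

\begin{proof}[Proof of Theorem~\ref{main}]
We take a $\Pi^0_1$-formula $\rho(x)$ such that
\begin{equation}\label{fp}
\EA\vdash\rho(x)\iff\forall k\,\bigl(P(x,k)\to\exists l\leq k\;R(x,l)\bigr),
\end{equation}
where:
\begin{itemize}
\item $P(x,k)$ says that $k$ is a $U$-proof of $\gamma\to\rho_\gamma$ for some $\gamma\sim_k x$;
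\item $R(x,k)$ says that $k$ is a $U$-proof of $\gamma\to\neg\,\rho_\gamma$ for some $\gamma\sim_k x$.
\end{itemize}
These formulas are elementary, since $\gamma\leq k$, and they refer to $\rho$ only through its code. So the fixed point exists.

Let $U+\phi$ be consistent, and let $[\phi]$ be the set of sentences that are $U$-provably equivalent to $\phi$.

\begin{claim}\label{silent}
There is no $\gamma\in[\phi]$ such that $U+\gamma$ decides $\rho_\gamma$.
\end{claim}

\begin{proof}
Otherwise, let $k$ be the least number that is a $U$-proof of $\gamma\to\rho_\gamma$ or of $\gamma\to\neg\,\rho_\gamma$ for \emph{some} $\gamma\in[\phi]$, and fix this $\gamma$. By minimality and Lemma~\ref{sim}(c), both $P(\gamma,l)$ and $R(\gamma,l)$ are false for all $l<k$. We apply Completeness and \eqref{fp}.
\begin{itemize}
\item Suppose $k$ proves $\gamma\to\rho_\gamma$. Then $P(\gamma,k)$ is true, and $R(\gamma,k)$ is false because $k$ has only one conclusion. So $\EA$ proves $P(\gamma,k)\wedge\forall l\leq k\,\neg R(\gamma,l)$, and hence $\neg\,\rho_\gamma$.
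\item Suppose $k$ proves $\gamma\to\neg\,\rho_\gamma$. Then $\EA$ proves $R(\gamma,k)\wedge\forall l<k\,\neg P(\gamma,l)$, and hence $\rho_\gamma$.
\end{itemize}
In both cases $U+\gamma$ is inconsistent, which is impossible for $\gamma\in[\phi]$.
\end{proof}

Independence is the case $\gamma=\phi$ of the claim.

For Consistent Extensionality, let $m$ be a $U$-proof of $\phi\iff\psi$. By the claim and Lemma~\ref{sim}(c), the statements $P(\phi,k)$, $P(\psi,k)$, $R(\phi,k)$ and $R(\psi,k)$ are false for every $k$. By Completeness, $\EA$ proves that they fail for all $k<m$. By Lemma~\ref{sim}(a,b), $\EA$ also proves that $\phi$ and $\psi$ have the same $\sim_k$-class for all $k\geq m$. Putting the two ranges together, we get
\[
\EA\vdash\forall k\,\bigl((P(\phi,k)\iff P(\psi,k))\wedge(R(\phi,k)\iff R(\psi,k))\bigr).
\]
By \eqref{fp}, it follows that $\EA\vdash\rho_\phi\iff\rho_\psi$.
\end{proof}

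\begin{remark}
Nothing in our definition prevents two $\sim_k$-classes from merging after their witness comparisons have been settled in opposite ways. Clause (X) of the construction in \cite{KV} forbids such mergers, and this is what makes the equivalence relations there depend on $\rho$. The precaution is unnecessary. If $\phi$ and $\psi$ are equivalent and consistent with $U$, their classes merge at a standard stage, and by Claim~\ref{silent} nothing has been settled by then. From that stage on, in any model of $\EA$, the two sentences receive the same witnesses, whatever further mergers occur.
\end{remark}

\begin{remark}
As in \cite{KV}, the sentence $\rho_\phi$ is a Rosser sentence for a suitable proof predicate of $U+\phi$. Count $k$ as a proof of $\chi$ if it is a $U$-proof of $\phi\to\chi$. In addition, count it as a proof of $\rho_\phi$ if $P(\phi,k)$, and as a proof of $\neg\,\rho_\phi$ if $R(\phi,k)$. By Claim~\ref{silent}, the extra clauses add no theorems, and \eqref{fp} is the Rosser equation for this predicate.
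\end{remark}

\section{Consistent Extensionality is compatible with Strong Independence}\label{strong}

In this section, we apply the same method to partially conservative sentences. Fix $n\geq1$. We need one more standard fact (see \cite{HP,Bek}).
\begin{description}
\item[Partial Truth] There is a $\Pi^0_n$-formula $\True_n(z)$ such that $\EA\vdash\pi\iff\True_n(\gnum\pi)$ for every $\Pi^0_n$-sentence $\pi$.
\end{description}

\subsection{The Construction}

If $\sim_k$ is replaced by equality, the fixed point below becomes a version of the familiar construction of a partially conservative sentence. See Guaspari \cite{Gua} and Lindstr\"om \cite[Chapter 5]{Lin}.

\begin{theorem}\label{conservative}
Every consistent c.e.~extension $U$ of $\EA$ has a $\Pi^0_n$-formula $\rho(x)$ such that the following hold for each sentence $\phi$ consistent with $U$.
\begin{description}
\item[$\Pi^0_n$-Strong Independence] $U+\phi+\rho_\phi$ is consistent, and every $\Pi^0_n$-sentence provable in $U+\phi+\neg\,\rho_\phi$ is provable in $U+\phi$.
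\item[Consistent Extensionality] $U\vdash\phi\iff\psi$ implies $\EA\vdash\rho_\phi\iff\rho_\psi$.
\end{description}
\end{theorem}

\begin{proof}
We take a $\Pi^0_n$-formula $\rho(x)$ such that
\begin{equation}\label{fpn}
\EA\vdash\rho(x)\iff\forall k\,\forall z\,\bigl(C(x,k,z)\wedge\neg D(x,k)\to\True_n(z)\bigr),
\end{equation}
where:
\begin{itemize}
\item $C(x,k,z)$ says that $z$ is a $\Pi^0_n$-sentence and that $(\gamma\wedge\neg\,\rho_\gamma)\to z$ has a $U$-proof $\leq k$ for some $\gamma\sim_k x$;
\item $D(x,k)$ says that $\gamma\to\neg\,\rho_\gamma$ has a $U$-proof $\leq k$ for some $\gamma\sim_k x$.
\end{itemize}
Both formulas are elementary. By Lemma~\ref{sim}(a), $\EA$ proves that each remains true when $k$ is increased, and that each depends on $x$ only through its $\sim_k$-class.

\begin{claim}\label{local}
Let $\pi$ be a $\Pi^0_n$-sentence. If $(\gamma\wedge\neg\,\rho_\gamma)\to\pi$ has a $U$-proof $\leq k$ and $D(\gamma,k)$ is false, then $U+\gamma\vdash\pi$.
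\end{claim}

\begin{proof}
The elementary sentence $C(\gamma,k,\pi)\wedge\neg D(\gamma,k)$ is true, so \eqref{fpn} gives $\EA\vdash\rho_\gamma\to\pi$. By assumption, we also have $U+\gamma\vdash\neg\,\rho_\gamma\to\pi$.
\end{proof}

From now on, let $U+\phi$ be consistent.

\begin{claim}\label{never}
$D(\phi,m)$ is false for every $m$.
\end{claim}

\begin{proof}
Suppose $D(\phi,m)$ holds, and let $X$ be the $\sim_m$-class of $\phi$. By Lemma~\ref{sim}, we have $X\subseteq[\phi]$, and $X$ is closed under $\sim_l$ for $l\leq m$. Let $k\leq m$ be the least number that is a $U$-proof of $\gamma\to\neg\,\rho_\gamma$ for some $\gamma\in X$, and fix this $\gamma$. Then $D(\gamma,k)$ is true, while $D(\delta,l)$ is false for all $\delta\in X$ and $l<k$.

Suppose $l<k$ and $C(\gamma,l,\pi)$ is true. Then $(\delta\wedge\neg\,\rho_\delta)\to\pi$ has a $U$-proof $\leq l$ for some $\delta\in X$. Claim~\ref{local} gives $U+\delta\vdash\pi$, and so $U+\gamma\vdash\True_n(\gnum\pi)$. The false instances of $C$ are refutable in $\EA$. Thus, going through finitely many instances, we obtain
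\begin{equation}\label{finite}
U+\gamma\vdash\forall l<k\,\forall z<k\,\bigl(C(\gamma,l,z)\to\True_n(z)\bigr).
\end{equation}
Since $\EA\vdash D(\gamma,k)$, it is provable in $\EA$ that $C(\gamma,l,z)\wedge\neg D(\gamma,l)$ implies $z\leq l<k$. So \eqref{fpn} and \eqref{finite} give $U+\gamma\vdash\rho_\gamma$. But $k$ proves $\gamma\to\neg\,\rho_\gamma$. Hence $U+\gamma$ is inconsistent, which is impossible for $\gamma\in[\phi]$.
\end{proof}

A $U$-proof $m$ of $\phi\to\neg\,\rho_\phi$ would make $D(\phi,m)$ true, so $U+\phi+\rho_\phi$ is consistent. Conservativity follows from Claim~\ref{never} and the case $\gamma=\phi$ of Claim~\ref{local}.

Finally, let $m$ be a $U$-proof of $\phi\iff\psi$. By Claim~\ref{never} and Completeness, we have $\EA\vdash\neg D(\phi,m)$. Work in $\EA$, and suppose that $\rho_\phi$ fails, with $k$ and $z$ as a counterexample in \eqref{fpn}. If $k<m$, then $m$ and $z$ are a counterexample too. So we may assume $k\geq m$. Then $\phi\sim_k\psi$, and hence $k$ and $z$ are a counterexample to $\rho_\psi$. This proves $\EA\vdash\rho_\psi\to\rho_\phi$. The converse follows by symmetry.
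\end{proof}

\subsection{Verifiability}

Theorem~5.14 of \cite{KV} includes the assertion that its conclusions are verifiable in $\eac$, that is, in $\EA$ with $\Sigma_1$-collection. The same holds for our formula.

\begin{theorem}\label{verifiable}
Suppose $\eac$ verifies that $U$ extends $\EA$, and let $\rho$ be as in \eqref{fpn}. Then $\eac$ proves that $\rho$ satisfies $\Pi^0_n$-Strong Independence, Consistent Extensionality and Conditional Extensionality.
\end{theorem}

\begin{proof}
We carry out the preceding proof in $\eac$, with $\phi$, $\psi$ and $\pi$ as variables. Lemma~\ref{sim} is available there. That lemma and \eqref{fpn} are fixed theorems of $\EA$, so their provability is available as well. Completeness is applied only to instances of finitely many fixed formulas. In this form it is verifiable in $\EA$, and so is Partial Truth (see \cite{Bek}).

Two further steps need attention, both in Claim~\ref{never}. The first is the choice of the least $k$. Since $X$ is defined by $\sim_m$, the condition on $k$ is elementary, and the least number principle of $\EA$ applies. The second is the derivation of \eqref{finite}. Each of its $k^2$ instances has a proof, and $\Sigma_1$-collection gives a common bound $b$ for these proofs. We combine them with the usual proof of $\forall l<k\,\bigvee_{j<k}l=j$ to get a proof of \eqref{finite}, bounded elementarily in $b$ and $k$.

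Conditional Extensionality follows from Consistent Extensionality when $U+\phi$ is consistent, and it is trivial otherwise.
\end{proof}

\begin{remark}
For $n=1$, Theorems~\ref{conservative} and~\ref{verifiable} give the second existence theorem of \cite{KV}, with $\EA$ in place of $\PA$ and with the stronger form of extensionality. The witnesses differ, however. Kurahashi and Visser use a slow consistency statement, which is defined without self-reference. Our formula is a fixed point, and we have not reproved their results about slow provability itself.
\end{remark}

\end{document}
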